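\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Range}{Range}

\title{A Stochastic Sequential Quadratic Optimization Algorithm with Unconditional and Optimal Guarantees for Problems with Rank-Deficient Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equality constrained problems with a stochastic objective are studied when no constraint qualification holds and the constraints may be infeasible. A step decomposition algorithm is presented whose guarantees are not conditioned on the behavior of a merit parameter and need only a finite $p$th moment of the gradient noise, for some $p\in(1,2]$. The gradient of the squared constraint violation tends to zero in every run. With probability one, the reduced gradient tends to zero along a set of iterations of density one. The worst-case cost of making the reduced gradient at most $\eps$ and the gradient of the squared violation at most $\delta$ is determined up to constant factors. For bounded variance it is $\Theta(\eps^{-4}\delta^{-1})$ stochastic gradients and $\Theta(\eps^{-2}\delta^{-2})$ Jacobian evaluations. The algorithm attains both bounds at once, and the lower bounds apply to randomized methods. In particular, the $\eps^{-4}$ sample complexity known for regular problems is unattainable in general.
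\end{abstract}

\section{Introduction}

We study the minimization of an expectation $f$ subject to deterministic nonlinear equations $c(x)=0$, where the Jacobian $J$ of $c$ may lose rank and the equations may have no solution. In this setting an algorithm can be asked to drive two quantities to zero. One is the reduced gradient $\rho(x):=\min_y\|\nabla f(x)+J(x)^Ty\|$, and the other is the gradient $J(x)^Tc(x)$ of $\frac12\|c(x)\|^2$. We give a sequential quadratic optimization (SQP) algorithm that does so under smoothness, boundedness, and moment assumptions alone. We also prove that it is optimal in its use of both stochastic gradients and Jacobian evaluations.

Our starting point is the work of Berahas, Curtis, O'Neill, and Robinson \cite{BCOR}, whose guarantees depend on what happens to a random merit parameter. Their main theorem and its corollary \cite[\S4.1]{BCOR} show that both quantities vanish in expectation along a subsequence. This requires that the parameter settles at a small enough value, and that the gradient estimates stay unbiased after conditioning on that event. If the parameter tends to zero, they prove $\liminf\|J_k^Tc_k\|=0$ for uniformly bounded noise, with one case excepted, and make no claim about $\rho$ \cite[\S4.2]{BCOR}. Unbounded noise with a vanishing parameter is left open \cite[\S4.4]{BCOR}.

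These qualifications cannot all be dropped for their algorithm: in Appendix~\ref{app} it fails with probability one on a problem with one linear constraint. Our algorithm keeps their step decomposition but has no merit parameter. With one stochastic gradient per iteration, it gives $\|J_k^Tc_k\|\to0$ in every run and drives the average of $\rho(x_k)$ to zero almost surely, with a rate (Theorem~\ref{th.anytime}). Nothing is conditioned on, and the noise may have infinite variance.

We then settle the complexity of this task. Suppose that the noise has $p$th moment at most $\sigma^p$, let $q:=p/(p-1)$, and let $\Delta$ bound the amount by which $\|c\|$ can fall below its initial value. For $\delta\lesssim\Delta\le1$ and $\eps\lesssim\min\{\sigma,1\}$, finding a point with $\rho\le\eps$ and $\|J^Tc\|\le\delta$ takes
\begin{equation}\label{eq.main}
\Theta\Big(\frac{\Delta}{\delta\eps^{2}}\Big(\frac{\sigma}{\eps}\Big)^{q}\Big)\ \text{stochastic gradients}\quad\text{and}\quad\Theta\Big(\frac{\Delta}{\delta^2\eps^{2}}\Big)\ \text{Jacobian evaluations}
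\end{equation}
(Theorems~\ref{th.upper} and~\ref{th.lower}). The factor $\Delta/\delta$ is due to infeasibility and not to rank deficiency. It disappears from the sample count if one may stop at an approximate infeasible stationary point (Corollary~\ref{cor}).

The closest later work on SQP is that of O'Neill and Tang \cite{OT}. Without a constraint qualification, they obtain $O(\delta^{-2})$ iterations for $\|J^Tc\|$. They obtain $O(\eps^{-4})$ iterations for $\rho$ if a merit parameter sequence is bounded away from zero, and give no bound for $\rho$ otherwise. Our results cover the remaining case and show that their two rates cannot both be extended to it at a common point. Wang, Fang, and Na \cite{WFN} prove almost-sure convergence of the whole sequence of residuals for a trust-region SQP method under heavy-tailed noise, assuming Jacobians of uniformly full rank.

Among penalty methods, the closest is that of Li, Cui, and Wang \cite{LCW}. Their rate estimate \cite[\S3.2]{LCW}, with penalty parameter $K^{1/5}$ and step size $K^{-2/5}$ over $K$ iterations, gives both measures at most $\eps$ in mean square after $O(\eps^{-5})$ iterations from any start. Thus, for $p=2$ and $\delta=\eps$, the exponent five is not new as an upper bound. That method also uses order $\eps^{-5}$ Jacobians, where ours uses order $\eps^{-4}$. The faster rates in \cite{LCW,LMX,SWW} need a nearly feasible start, an error bound for the constraints, or mean-squared smoothness of the samples. A similar pair of measures is used in simple bilevel optimization, where Cao et al.\ \cite{CJHM} obtain a deterministic bound of order $\eps^{-4}$ for $\delta=\eps$ (in unsquared norms); see \cite{CSPC} for a stochastic version. We know of no earlier lower bound for this problem beyond those inherited from unconstrained optimization \cite{ACDFSW,CDHS,Zhang}.

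Several of our tools are borrowed. The step decomposition is that of Byrd and Omojokun \cite{Omoj}. Steps of prescribed length with averaged gradients come from \cite{CM} and are used for SQP in \cite{WFN}. Switching rules for normal and tangential steps without a merit function appear in \cite{BGMT}. The lower bounds use chain functions in the style of \cite{CDHS}, the Bernoulli oracle of \cite{ACDFSW,Zhang}, and random rotations \cite{WS,CDHS}. The new ingredients there are a way to place $\Delta/\delta$ hard problems in sequence inside one bounded objective, and a constraint whose gradient cannot cancel that of the objective for any multiplier.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms. A subscript $k$ indicates evaluation at the iterate $x_k$, as in $c_k$, $J_k$, and $\rho_k$. The columns of $Z_k$ are an orthonormal basis of $\Null(J_k)$, so that $\rho_k=\|Z_k^T\nabla f(x_k)\|$. The letter $C$ denotes a constant that may change from line to line.

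\subsection{Organization}
Section~\ref{sec.problem} states the problem and Section~\ref{sec.alg} the algorithm. Section~\ref{sec.conv} proves convergence and the upper bounds, and Section~\ref{sec.lower} proves the lower bounds. Section~\ref{sec.conc} concludes.

\section{Problem Statement}\label{sec.problem}

For $f:\R^n\to\R$ and $c:\R^n\to\R^m$, we consider
\begin{equation}\label{prob}
\min_{x\in\R^n}\ f(x)\quad\text{s.t.}\quad c(x)=0.
\end{equation}
The functions $c$ and $J$ can be evaluated exactly, while $f$ is accessible only through stochastic gradients, which we call \emph{samples}. Our assumption on the functions is the one made in \cite{BCOR}.

\begin{assumption}\label{ass.main}
All iterates of all runs lie in an open convex set $\X$. On $\X$, the functions $f$ and $c$ are continuously differentiable, $\nabla f$ and $J$ are Lipschitz with positive constants $L$ and $\Gamma$, and
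\[
\sup f-\inf f\le\Delta_f,\qquad\|\nabla f\|\le\kappa_{\nabla f},\qquad\|c\|\le\kappa_c,\qquad\|J\|\le\kappa_J.
\]
\end{assumption}

Our assumption on the noise reduces to that of \cite{BCOR} when $p=2$.

\begin{assumption}\label{ass.g}
There are $p\in(1,2]$ and $\sigma>0$ such that, conditionally on everything that precedes it, a sample $G$ drawn at $x$ satisfies $\E[G]=\nabla f(x)$ and $\E[\|G-\nabla f(x)\|^p]\le\sigma^p$. We set $q:=p/(p-1)\ge2$.
\end{assumption}

We call $x$ \emph{$(\eps,\delta)$-stationary} if $\rho(x)\le\eps$ and $\|J(x)^Tc(x)\|\le\delta$. If $x_k$ converges to a feasible point and $\rho_k\to0$, then the limit satisfies the approximate KKT condition. That condition holds at every local minimizer, whether or not multipliers exist \cite{AHM}.

\section{Algorithm Description}\label{sec.alg}

Iteration $k\ge1$ uses a radius $r_k\in(0,1]$ and a threshold $\delta_k\in(0,1]$, both prescribed and nonincreasing in $k$. It first computes a trial normal component $\bar v_k\in\Range(J_k^T)$ with $\|\bar v_k\|\le r_k$ that is at least as good as the Cauchy step:
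\begin{equation}\label{eq.normal}
\|c_k+J_k\bar v_k\|\le\min\{\|c_k-\alpha J_kJ_k^Tc_k\|:\ \alpha\ge0,\ \alpha\|J_k^Tc_k\|\le r_k\}.
\end{equation}
This component is used only if it predicts enough progress relative to the radius:
\begin{equation}\label{eq.switch}
\eta_k:=\frac{\|c_k\|-\|c_k+J_k\bar v_k\|}{r_k}\ge0,\qquad I_k:=\begin{cases}1&\text{if }\eta_k\ge\delta_k\\0&\text{otherwise,}\end{cases}\qquad v_k:=I_k\bar v_k.
\end{equation}
This test takes the place of a merit parameter. A normal step can raise $f$ by about $\kappa_{\nabla f}r_k$, and we accept that only in exchange for a predicted decrease of $\delta_kr_k$ in $\|c\|$.

The gradient estimate $g_k$ is the mean of $b_k$ samples drawn at iterates $x_j$ with $k-\ell_k<j\le k$, where $1\le\ell_k\le k$. The schedule that says when samples are drawn, and which ones enter $g_k$, is fixed in advance. Given a matrix $H_k$ as in Assumption~\ref{ass.H} below, the tangential component is any $u_k\in\Null(J_k)$ with $\|u_k\|\le r_k$ and
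\begin{equation}\label{eq.tang}
(g_k+H_kv_k)^Tu_k+\tfrac12u_k^TH_ku_k\le-r_k\|Z_k^T(g_k+H_kv_k)\|+\tfrac12\kappa_Hr_k^2.
\end{equation}
The step of length $r_k$ along $-Z_kZ_k^T(g_k+H_kv_k)$ satisfies \eqref{eq.tang}, as does $u_k=0$ if that vector is zero. Hence so does any minimizer of the left-hand side over the allowed set.

\begin{assumption}\label{ass.H}
Each $H_k$ is symmetric with $\|H_k\|\le\kappa_H$. It may be indefinite and may depend on $g_k$.
\end{assumption}

\begin{algorithm}[ht]
\caption{Stochastic SQP without a merit parameter}\label{alg}
\begin{algorithmic}[1]
\Require $x_1$, $\{r_k\}$, $\{\delta_k\}$, and a sampling schedule
\For{$k=1,2,\dots$}
\State Compute $\bar v_k$ satisfying \eqref{eq.normal} and set $v_k$ by \eqref{eq.switch}
\State Draw any samples scheduled at $x_k$ and form $g_k$
\State Compute $u_k$ satisfying \eqref{eq.tang} and set $x_{k+1}\gets x_k+v_k+u_k$
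\EndFor
\end{algorithmic}
\end{algorithm}

\section{Convergence Analysis}\label{sec.conv}

Assumptions~\ref{ass.main}--\ref{ass.H} hold throughout this section. Let $e_k:=g_k-\nabla f(x_k)$ and $\bar L:=L+3\kappa_H$, and let $\Delta$ be any number with $\Delta\ge\|c_1\|-\inf_\X\|c\|$. The choice $\Delta=\|c_1\|$ is always valid. We begin with the effect of a single iteration.

\begin{lemma}\label{lem.step}
In every run and for every $k$,
\begin{align}
\|J_k^Tc_k\|&\le\eta_k\|c_k\|+\tfrac12\kappa_J^2r_k,\label{eq.a}\\
\|c_{k+1}\|&\le\|c_k\|-r_k\eta_kI_k+\Gamma r_k^2,\label{eq.b}\\
f_{k+1}&\le f_k-r_k\rho_k+2r_k\|e_k\|+\kappa_{\nabla f}r_kI_k+\bar Lr_k^2.\label{eq.c}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq.a} we may assume $J_k^Tc_k\ne0$. Taking $\alpha=r_k/\|J_k^Tc_k\|$ in \eqref{eq.normal} gives
\[
2r_k\|J_k^Tc_k\|-\kappa_J^2r_k^2\le\|c_k\|^2-\|c_k+J_k\bar v_k\|^2\le2\|c_k\|r_k\eta_k.
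\]
Next, $d_k:=v_k+u_k$ has $\|d_k\|^2\le2r_k^2$ by orthogonality, and $J_kd_k=J_kv_k$. So \eqref{eq.b} follows from $\|c_{k+1}-c_k-J_kd_k\|\le\frac12\Gamma\|d_k\|^2$. Finally, \eqref{eq.tang} implies $g_k^Tu_k\le-r_k\|Z_k^Tg_k\|+3\kappa_Hr_k^2$, and therefore
\[
\nabla f(x_k)^Tu_k\le-r_k\rho_k+2r_k\|e_k\|+3\kappa_Hr_k^2.
\]
Combining this with $\nabla f(x_k)^Tv_k\le\kappa_{\nabla f}r_kI_k$ and $f_{k+1}\le f_k+\nabla f(x_k)^Td_k+\frac12L\|d_k\|^2$ gives \eqref{eq.c}.
\end{proof}

Summing these inequalities bounds the total length of the normal steps, and hence their total effect on $f$.

\begin{lemma}\label{lem.sum}
Let $B_K:=\Delta+\Gamma\sum_{k\le K}r_k^2$. In every run and for every $K$,
\[
\sum_{k\le K}r_k\eta_kI_k\le B_K,\qquad\sum_{k\le K}r_kI_k\le\frac{B_K}{\delta_K},\qquad\sum_{k\le K}r_k\rho_k\le\Delta_f+\frac{\kappa_{\nabla f}B_K}{\delta_K}+\sum_{k\le K}\big(2r_k\|e_k\|+\bar Lr_k^2\big).
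\]
\end{lemma}
\begin{proof}
Sum \eqref{eq.b}, use $\eta_kI_k\ge\delta_KI_k$ for $k\le K$, and then sum \eqref{eq.c}.
\end{proof}

Probability enters only through the next lemma.

\begin{lemma}\label{lem.err}
For every $k$, we have $\E\|e_k\|\le2\sigma b_k^{-1/q}+\sqrt2L\sum_{j=k-\ell_k+1}^{k-1}r_j$.
\end{lemma}
\begin{proof}
Write each sample in $g_k$ as the true gradient at the point where it was drawn, plus a noise vector $\zeta_i$. Each of these true gradients differs from $\nabla f(x_k)$ by at most the second term of the bound. In the order of drawing, the $\zeta_i$ are martingale differences.

Real martingale differences satisfy $\E|\sum_iY_i|^p\le2\sum_i\E|Y_i|^p$ for $p\in[1,2]$ \cite{vBE}. Apply this to $Y_i=w^T\zeta_i$ and average over $w$ in the unit sphere. The average of $|w^T\zeta|^p$ is a fixed multiple of $\|\zeta\|^p$, so $\E\|\sum_i\zeta_i\|^p\le2b_k\sigma^p$. Jensen's inequality now gives $\E\|b_k^{-1}\sum_i\zeta_i\|\le2\sigma b_k^{-1/q}$.
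\end{proof}

\subsection{Diminishing Radii}

Our first theorem replaces the case analysis of \cite[\S\S4.1--4.4]{BCOR} with one statement. Its parameters depend only on $p$.

\begin{theorem}\label{th.anytime}
Let $\nu:=1/(q+3)$, $\delta_k=k^{-\nu}$, and $r_k=k^{-(q+1)\nu}$. Draw one sample at each iterate, and let $g_k$ be the mean of the last $\lceil k^{q\nu}\rceil$ samples. There is a constant $C$, depending only on the constants in Assumptions~\ref{ass.main}--\ref{ass.H}, for which the following hold.
\begin{enumerate}
\item[(a)] In every run, $\frac1K\sum_{k\le K}\|J_k^Tc_k\|\le CK^{-\nu}$ for all $K$, and $\lim_{k\to\infty}\|J_k^Tc_k\|=0$.
\item[(b)] For all $K$, we have $\E\big[\frac1K\sum_{k\le K}\rho_k\big]\le CK^{-\nu}$.
\item[(c)] With probability one, $\frac1K\sum_{k\le K}\rho_k=o(K^{-\nu'})$ for every $\nu'<\nu$. In particular, $\rho_k+\|J_k^Tc_k\|\to0$ along a set of iterations of density one.
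\end{enumerate}
\end{theorem}
\begin{proof}
Since $2(q+1)\nu>1$, we have $\sum_kr_k^2<\infty$. Taking $\Delta=\kappa_c$ then gives $B_K\le C$. Note also that $Kr_K=K^{2\nu}$.

(a) Let $\gamma_k:=\|J_k^Tc_k\|$. By \eqref{eq.switch} and \eqref{eq.a},
\begin{equation}\label{eq.gamma}
\gamma_k\le\kappa_c(\delta_k+\eta_kI_k)+\tfrac12\kappa_J^2r_k.
\end{equation}
Lemma~\ref{lem.sum} gives $\frac1K\sum_{k\le K}\eta_kI_k\le C/(Kr_K)=CK^{-2\nu}$. This proves the averaged bound, and so $\liminf\gamma_k=0$.

Suppose that $\limsup\gamma_k>2\gamma>0$. Then there are infinitely many disjoint index intervals $[s,t)$ with $\gamma_s>2\gamma$, $\gamma_t<\gamma$, and $\gamma_k\ge\gamma$ throughout the interval. The map $J^Tc$ is Lipschitz on $\X$, so $|\gamma_{k+1}-\gamma_k|\le Cr_k$, and each interval has $\sum r_k\ge\gamma/C$. On all but finitely many of the intervals, \eqref{eq.gamma} gives $\eta_kI_k\ge\gamma/(2\kappa_c)$. Hence $\sum_kr_k\eta_kI_k=\infty$, which contradicts Lemma~\ref{lem.sum}.

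(b) Here $\ell_k=b_k=\lceil k^{q\nu}\rceil$. For all large $k$ we have $b_k\le k/2$, and then $r_j\le2r_k$ within the averaging window. Lemma~\ref{lem.err} therefore gives $\E\|e_k\|\le Ck^{-\nu}$ for all $k$. Since $r_kk^{-\nu}=k^{\nu-1}$, Lemma~\ref{lem.sum} yields $r_K\sum_{k\le K}\E\rho_k\le CK^{\nu}$. Divide by $Kr_K$.

(c) Let $A_K:=\frac1K\sum_{k\le K}\rho_k$ and fix $\nu'\in(0,\nu)$. By (b), $\E\sum_s2^{s\nu'}A_{2^s}<\infty$, so $2^{s\nu'}A_{2^s}\to0$ almost surely. Moreover, $A_K\le2A_{2^s}$ for $2^{s-1}<K\le2^s$. Let $\nu'$ increase to $\nu$ along a sequence to get the first claim. A nonnegative sequence whose averages vanish tends to zero along a set of density one, which with (a) gives the second.
\end{proof}

Both measures are bounded, so (a) and (b) imply $\liminf\E[\rho_k^2+\|J_k^Tc_k\|^2]=0$. This is the conclusion of \cite[\S4.1]{BCOR}, now without conditioning. In any run in which the $J_k$ eventually have uniformly full row rank, (a) also gives $c_k\to0$.

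\subsection{Constant Radius}

When the tolerances are given in advance, one batch of samples can serve for many iterations. This gives the upper bounds in \eqref{eq.main}.

\begin{theorem}\label{th.upper}
Let $0<\eps\le1/(2+2\Gamma)$ and $\delta\in(0,1]$, and set
\[
M:=1+\Delta/\delta,\quad r_k=r:=\eps\delta,\quad\delta_k=\delta,\quad K:=\lceil M\eps^{-2}\delta^{-1}\rceil,\quad\ell:=\lceil1/\delta\rceil,\quad b:=\lceil(\sigma/\eps)^q\rceil.
\]
Run $K$ iterations. Draw $b$ samples in iterations $1,\ell+1,2\ell+1,\dots$, and let $g_k$ be the mean of the latest batch. Then at least $K/2$ iterations have $I_k=0$. An iterate $\hat x$ chosen uniformly from these satisfies $\E\rho(\hat x)\le C\eps$ and, in every run,
\[
\|J(\hat x)^Tc(\hat x)\|\le C\delta\qquad\text{and}\qquad\|c(\hat x)\|\le\|c_1\|+\Gamma(\Delta+2\delta).
\]
Here $C$ depends only on the constants in Assumptions~\ref{ass.main} and~\ref{ass.H}. The run uses at most $3M\eps^{-2}b$ samples and at most $2M\eps^{-2}\delta^{-1}$ evaluations of $(c,J)$.
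\end{theorem}
\begin{proof}
Since $Kr\ge M/\eps$, Lemma~\ref{lem.sum} gives
\[
\frac1K\sum_{k\le K}I_k\le\frac{B_K}{\delta Kr}=\frac{\Delta}{\delta Kr}+\frac{\Gamma r}{\delta}\le(1+\Gamma)\eps\le\frac12.
\]
Since $(\ell-1)r\le\eps$, Lemma~\ref{lem.err} gives $\E\|e_k\|\le(2+\sqrt2L)\eps$. Dividing the last inequality of Lemma~\ref{lem.sum} by $Kr$, we find
\[
\E\rho(\hat x)\le\frac2K\sum_{k\le K}\E\rho_k\le2\big(\Delta_f+\kappa_{\nabla f}(1+\Gamma)+4+2\sqrt2L+\bar L\big)\eps.
\]
If $I_k=0$, then \eqref{eq.a} gives $\|J_k^Tc_k\|\le(\kappa_c+\frac12\kappa_J^2)\delta$. The bound on $\|c(\hat x)\|$ follows from \eqref{eq.b} and $Kr^2\le\Delta+2\delta$. The number of batches is $\lceil K/\ell\rceil\le K\delta+1\le3M\eps^{-2}$.
\end{proof}

By Markov's inequality, after $\eps$ and $\delta$ are divided by a constant, $\hat x$ is $(\eps,\delta)$-stationary with probability at least $3/4$.

\subsection{Stopping at Infeasible Stationary Points}

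One may be content to stop, with no condition on $\rho$, at a point that is infeasible and nearly stationary for $\|c\|$. In that case a deterministic first phase removes the factor $M$. The two-phase structure and the step used in the first phase follow \cite{CGT11,CGT14}. We take $\X$ to contain the iterates of both phases.

\begin{corollary}\label{cor}
Let $\eps$, $\delta$, and $b$ be as in Theorem~\ref{th.upper}. With at most $6\eps^{-2}b$ samples and $O(\delta^{-2}+\delta^{-1}\eps^{-2})$ evaluations of $(c,J)$, one can return either
\begin{enumerate}
\item[(i)] a point with $\|c\|>\delta$ and $\|J^Tc\|\le\delta\|c\|$, found without drawing any samples, or
\item[(ii)] a point $\hat x$ with $\|c(\hat x)\|\le(1+3\Gamma)\delta$ in every run and $\E\rho(\hat x)\le C\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
Until (i) holds or $\|c\|\le\delta$, replace $x$ by $x+v$, where $v$ minimizes $\|c+Jv\|+\Gamma\|v\|^2$. Let $s:=c+Jv$, and mark quantities at $x+v$ with a plus sign. We have $\|c_+-s\|\le\frac12\Gamma\|v\|^2$ and $\|s\|+\Gamma\|v\|^2\le\|c\|$, so $\|c_+\|\le\|c\|-\frac12\Gamma\|v\|^2$. Thus, for any fixed $\omega\in(0,1]$, a step with $\|v\|\le\omega\delta$ occurs within $O(\delta^{-2})$ steps.

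Optimality of $v$ gives $J^Ts=-2\Gamma\|s\|v$. Hence
\[
\|J_+^Tc_+\|\le\|(J_+-J)^Tc_+\|+\|J^T(c_+-s)\|+\|J^Ts\|\le3\Gamma\|v\|\|c_+\|+(\tfrac12\kappa_J\Gamma+\Gamma^2\|v\|)\|v\|^2.
\]
Take $\omega:=(1+3\Gamma+\kappa_J\Gamma+\Gamma^2)^{-1}$. If $\|v\|\le\omega\delta$ and $\|c_+\|>\delta$, the right-hand side is at most $\delta\|c_+\|$. So the phase ends within $O(\delta^{-2})$ steps. If it ends with $\|c\|\le\delta$, apply Theorem~\ref{th.upper} from that point with $\Delta=\delta$.
\end{proof}

For $p=2$ and $\delta=\eps^2$, both counts are $O(\eps^{-4})$. These are the rates of \cite{OT}, with their hypothesis on the merit parameter replaced by the checkable outcome (i). Under the error bound $\|J^Tc\|\ge\gamma\|c\|^{\vartheta}$ with $\vartheta\ge1$, the point in (i) has $\|c\|\le(\delta/\gamma)^{1/(\vartheta-1)}$ if $\vartheta>1$, and cannot occur if $\vartheta=1$ and $\delta<\gamma$. Choosing $\delta$ small enough therefore gives an $\eps$-feasible point at the start of the second phase, and $O(\eps^{-4})$ samples suffice for every $\vartheta$. The corresponding bound in \cite{LMX}, which also allows a convex set constraint, is $\widetilde O(\eps^{-\max\{4,2\vartheta\}})$.

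\section{Lower Bounds}\label{sec.lower}

We now show that neither count in Theorem~\ref{th.upper} can be improved. A \emph{method} on $\R^n$ starts at the origin and makes at most $Q$ requests, each for $(c(x),J(x))$ or for a sample at $x$. It then returns a point. Each of its choices is an arbitrary measurable function of its internal randomness and the earlier replies. All of its points have norm at most $R$. The numbers $Q$ and $R$ are arbitrary and affect only the dimension of the hard problem. The run in Theorem~\ref{th.upper} is such a method with $R=O(M/\eps)$.

Let $\mathcal P(\kappa_*,\Delta,\sigma,p)$ be the class of problems with $m=1$ and $|c(0)|-\inf|c|\le\Delta$ that satisfy Assumption~\ref{ass.g}, and that satisfy Assumption~\ref{ass.main} on $\X=\R^n$ with all constants at most $\kappa_*$.

\begin{theorem}\label{th.lower}
There are absolute constants $\kappa_*$ and $\gamma_*\in(0,\frac1{16}]$ with the following property. Let $p\in(1,2]$, $\sigma>0$, $\Delta\in(0,1]$, $\eps\in(0,\gamma_*]$, and $\delta\in(0,\gamma_*\Delta]$. Let $Q$ and $R$ be given, and let $n$ be sufficiently large. Suppose that a method on $\R^n$ satisfies one of the following conditions:
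\begin{enumerate}
\item[(a)] it draws at most $\gamma_*\Delta\,\delta^{-1}\eps^{-2}(\gamma_*\sigma/\eps)^q$ samples, where $\eps\le\gamma_*\sigma$; or
\item[(b)] it evaluates $(c,J)$ at most $\gamma_*\Delta\,\delta^{-2}\eps^{-2}$ times.
\end{enumerate}
Then there is a problem in $\mathcal P(\kappa_*,\Delta,\sigma,p)$ on which, with probability at least $1/2$, its output is not $(\eps,\delta)$-stationary. In case (b) the samples can be taken to be exact gradients.
\end{theorem}

In the rest of this section, $C$ is an absolute constant.

\subsection{Chains and Rotations}

Fix a smooth, odd, nondecreasing function $\psi$ with $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$. Then $|\psi|$ is also smooth. For $\lambda\in(0,\frac12]$, define the \emph{link}
\[
h_\lambda(s,t):=\lambda^2\big(4\psi(s/\lambda)+2|\psi(s/\lambda)|\arctan(t/\lambda)\big).
\]
Direct differentiation, with $|2\arctan|<4$, gives the following facts.
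\begin{enumerate}
\item[(H1)] $|h_\lambda|\le8\lambda^2$, $\|\nabla h_\lambda\|\le C\lambda$, and $\|\nabla^2h_\lambda\|\le C$.
\item[(H2)] $\partial_sh_\lambda\ge0$ and $0\le\partial_th_\lambda\le2\lambda$. Also, $\partial_th_\lambda\ge\lambda$ if $|s|\ge\lambda\ge|t|$.
\item[(H3)] $h_\lambda$ and $\nabla h_\lambda$ vanish if $|s|\le\lambda/2$.
\end{enumerate}
For $w\in\R^T$ with $\lambda^2T\le1$, define the \emph{chain}
\[
\Phi(w):=-\sum_{i=1}^Th_\lambda(w_{i-1},w_i),\qquad w_0:=\lambda.
\]
Each variable occurs in at most two links. Hence (H1) gives $|\Phi|\le8\lambda^2T$, $\|\nabla\Phi\|\le C\lambda\sqrt T\le C$, and $\|\nabla^2\Phi\|\le C$. By (H2),
\begin{equation}\label{eq.chain}
\partial_i\Phi(w)\le-\lambda\quad\text{if $i$ is the first index with $|w_i|<\lambda$.}
\end{equation}

Our hard problems are defined on a space $\R^D$ in which each coordinate has a nonnegative integer \emph{level}. For $z\in\R^D$, let $z^{[l]}$ be $z$ with its entries above level $l$ set to zero. Let $\lev(z)$ be the highest level that has an entry of magnitude greater than $\lambda/2$, or $0$ if there is none.

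Given $U\in\R^{n\times D}$ with orthonormal columns, the \emph{rotated problem} has functions $f(U^Tx)$ and $c(U^Tx)$, and its samples are the original samples at $U^Tx$ multiplied by $U$. Rotation preserves all constants in the definition of $\mathcal P$. The point $x$ is $(\eps,\delta)$-stationary for the rotated problem exactly when $U^Tx$ is so for the original one.

By inserting dummy requests, we may assume that the order of the two types of request is fixed in advance. Indeed, if at most $S$ requests of one type are allowed, make exactly $\lfloor S\rfloor$ of them, with $Q$ requests of the other type before, between, and after them. This only enlarges $Q$. The next lemma is the standard rotation argument, adapted to two oracles.

\begin{lemma}\label{lem.rot}
Suppose that there are integers $0=l_0\le l_1\le\dots\le l_Q$, depending only on the random seeds of the samples, with this property: if $\lev(z)\le l_{t-1}$, then the reply to request $t$ is the same at $z$ as at $z^{[l_t]}$, and its vector part has no entries above level $l_t$. Let $U$ be uniformly distributed and $n\ge D+16(Q+1)DR^2/\lambda^2$. Then, with probability at least $3/4$, the output $\hat x$ of the method on the rotated problem satisfies $\lev(U^T\hat x)\le l_Q$.
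\end{lemma}
\begin{proof}
Fix the seeds and the internal randomness of the method. Consider a simulated run in which request $t$ at $x$ is answered by the reply at $(U^Tx)^{[l_t]}$, with its vector part truncated to level $l_t$ and multiplied by $U$. Let $x^1,\dots,x^{Q+1}$ be the points of this run, the last being the output.

The point $x^t$ depends only on the columns of $U$ of level at most $l_{t-1}$. Given these columns, any other column $u$ is uniform on the unit sphere of a subspace of dimension greater than $n-D$. By Chebyshev's inequality, $|u^Tx^t|>\lambda/2$ has probability at most $4R^2/(\lambda^2(n-D))$. A union bound shows that, with probability at least $3/4$, we have $\lev(U^Tx^t)\le l_{t-1}$ for all $t\le Q+1$. On this event, the hypothesis and induction on $t$ show that the simulated and true runs coincide.
\end{proof}

\subsection{Stochastic Gradients}

A single chain of bounded range gives only the unconstrained lower bound. We therefore place $N\approx\Delta/\delta$ chains in sequence. Completing one chain switches it off and switches on the next, which keeps $f$ bounded. The switching must create stationary points of $f$, and the role of the constraint is to disqualify them.

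Set $\lambda:=2\eps$, $T:=\lfloor\lambda^{-2}\rfloor$, and $N:=\lfloor\Delta/(16\delta)\rfloor\ge1$. For $\tau\in(0,\frac12]$, let
\[
\xi_\tau(t):=2\tau\int_0^t\frac{|\psi(s/\tau)|}{1+s^2}\,ds.
\]
Then $|\xi_\tau|\le\pi\tau$, $0\le\xi_\tau'\le2\tau$, and $|\xi_\tau''|\le C$. Also, $\xi_\tau'(t)\ge\tau$ if $\tau\le|t|\le1$, and $\xi_\tau(t)=\xi_\tau'(t)=0$ if $|t|\le\tau/2$.

A \emph{block} is a vector $(w,a^+,a^-)\in\R^{T+2}$, whose last two entries we call \emph{terminals}. On a block, define
\begin{align*}
F(w,a^+,a^-)&:=\Phi(w)-h_\lambda(w_T,a^+)-h_\lambda(w_T,a^-)-\xi_\lambda(a^+)-\xi_\lambda(a^-),\\
\theta(w,a^+,a^-)&:=1-(1-|\psi(a^+)|)(1-|\psi(a^-)|)\in[0,1].
\end{align*}
Note that $\theta=1$ if $\max|a^\pm|\ge1$ and $\theta=0$ if $\max|a^\pm|\le\frac12$. For $z=(z_1,\dots,z_N)$ with blocks $z_j=(w_j,a_j^+,a_j^-)$, set $W_{N+1}:=0$ and
\begin{equation}\label{eq.hard}
\begin{gathered}
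W_j:=(1-\theta(z_j))F(z_j)+\theta(z_j)W_{j+1},\qquad f:=W_1,\\
c:=2+4\delta\sum_{j=1}^N\big(\xi_{1/2}(a_j^+)-\xi_{1/2}(a_j^-)\big).
\end{gathered}
\end{equation}
We first check that the problem constants do not grow with $N$.

\begin{lemma}\label{lem.smooth}
The functions in \eqref{eq.hard} and their first two derivatives are bounded in norm by an absolute constant. Moreover, $c\ge1$ and $c(0)-\inf c\le\Delta$.
\end{lemma}
\begin{proof}
We have $c(0)=2$ and $|c-2|\le4\pi\delta N<\Delta\le1$. Also, $\|\nabla c\|\le4\delta\sqrt{2N}\le C$, and $\nabla^2c$ is diagonal with entries at most $C\delta$ in magnitude.

Choose an absolute constant $A\ge1$ that bounds $|F|$, $\|\nabla F\|$, $\|\nabla^2F\|$, and $\|\nabla^2\theta\|$, and for which $\|\nabla\theta\|\le A\sqrt{1-\theta}$. The last requirement can be met because a nonnegative function $\phi$ with $\|\nabla^2\phi\|\le A_0$ satisfies $\|\nabla\phi\|^2\le2A_0\phi$. By induction, $|W_j|\le A$.

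Fix a direction $d=(d_1,\dots,d_N)$, let $D_j^2:=\sum_{i\ge j}\|d_i\|^2$, and use primes for derivatives along $d$. With $F$ and $\theta$ evaluated at $z_j$,
\begin{align*}
W_j'&=(1-\theta)F'+\theta'(W_{j+1}-F)+\theta W_{j+1}',\\
W_j''&=(1-\theta)F''+\theta''(W_{j+1}-F)+2\theta'(W_{j+1}'-F')+\theta W_{j+1}''.
\end{align*}
We claim that $|W_j'|\le3A^2D_j$ and $|W_j''|\le14A^6D_j^2$. Both are trivial for $j=N+1$. If they hold for $j+1$, then the Cauchy--Schwarz inequality gives
\[
|W_j'|\le3A^2\big(\sqrt{1-\theta}\,\|d_j\|+\sqrt\theta\,D_{j+1}\big)\le3A^2D_j.
\]
Similarly,
\begin{align*}
|W_j''|&\le5A^2\|d_j\|^2+6A^3\|d_j\|\sqrt{1-\theta}\,D_{j+1}+14A^6\theta D_{j+1}^2\\
&\le(5A^2+9A^6)\|d_j\|^2+(1-\theta+14A^6\theta)D_{j+1}^2\le14A^6D_j^2.\qedhere
\end{align*}
\end{proof}

Next we show that stationarity requires reaching the end of the last block. This is where the opposite signs of the two terminals in $c$ are used.

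\begin{lemma}\label{lem.nonstat}
If $\max|a_N^\pm|<1$, then $z$ is not $(\eps,\delta)$-stationary.
\end{lemma}
\begin{proof}
Let $j$ be the first index with $\max|a_j^\pm|<1$. If this maximum is at least $\frac12$, then an entry of $\nabla c$ has magnitude at least $2\delta$. Since $c\ge1$, this gives $\|J^Tc\|\ge2\delta$.

Otherwise $\theta$ vanishes near $z_j$, while $\theta(z_i)=1$ for $i<j$. Hence $\nabla_{z_j}f=\nabla F(z_j)$. Every term of $F$ is nonincreasing in every variable. If some entry of $w_j$ has magnitude less than $\lambda$, then by \eqref{eq.chain} the partial derivative of $f$ in the first such entry is at most $-\lambda$. The function $c$ does not depend on that entry, so $\rho(z)\ge\lambda$.

In the remaining case $|w_{j,T}|\ge\lambda$, and we claim that $\partial f/\partial a_j^\pm\le-\lambda$ for both terminals. This follows from (H2) if the terminal has magnitude at most $\lambda$, and from $\xi_\lambda'\ge\lambda$ otherwise. Now $\partial c/\partial a_j^+\ge0\ge\partial c/\partial a_j^-$. So for every $y\in\R$, one of the two corresponding entries of $\nabla f+y\nabla c$ is at most $-\lambda$. Again $\rho(z)\ge\lambda>\eps$.
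\end{proof}

Give $w_{j,i}$ the level $(j-1)(T+1)+i$, and give both $a_j^\pm$ the level $j(T+1)$. The top level is
\[
\Lambda:=N(T+1)\ge\Delta/(128\,\delta\eps^2).
\]
The next lemma says that $c$ never reveals a new level, and that $\nabla f$ reveals at most one, through a small vector.

\begin{lemma}\label{lem.local}
If $\lev(z)\le l$, then
\[
c(z)=c(z^{[l]}),\qquad\nabla c(z)=\nabla c(z^{[l]})^{[l]},\qquad\nabla f(z)=\nabla f(z^{[l+1]})^{[l+1]}.
\]
Moreover, $\|\nabla f(z)-\nabla f(z^{[l]})^{[l]}\|\le C_0\lambda$ for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
The claims about $c$ hold because $\xi_{1/2}$ and $\xi_{1/2}'$ vanish on $[-\frac14,\frac14]$, and $\lambda/2\le\frac14$. For $f$, we may assume $l<\Lambda$. Let $j$ be the block that contains level $l+1$. Its terminals have magnitude at most $\frac14$, so $\theta$ vanishes near $z_j$, and $f$ is locally independent of the later blocks.

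Any term of $F(z_j)$ that involves an entry above level $l+1$ is either $\xi_\lambda$ of such an entry, or a link whose first argument lies above level $l$. In both cases the term and its gradient vanish, by (H3) and the properties of $\xi_\lambda$. The same is true at $z^{[l+1]}$. This proves the identity for $\nabla f$ and shows that $\nabla f(z)=\nabla f(z^{[l+1]})$.

A level has at most two entries, so $\|z^{[l+1]}-z^{[l]}\|\le\lambda$. Lemma~\ref{lem.smooth} then gives $\|\nabla f(z)-\nabla f(z^{[l]})\|\le C\lambda$. Finally, $\nabla f(z^{[l]})$ has no entries above level $l+1$. Each of its entries at level $l+1$ equals $-\partial_th_\lambda(s,0)\prod_{i<j}\theta(z_i)$ for some $s$, and so has magnitude at most $2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.lower}(a)]
Take $\gamma_*\le\min\{1/2048,1/(4C_0)\}$ and $\mu:=(2C_0\lambda/\sigma)^q$, so that $\mu\le(\eps/(\gamma_*\sigma))^q\le1$. With $l=\lev(z)$, let $\bar g(z):=\nabla f(z^{[l]})^{[l]}$. A sample at $z$ is
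\[
G:=\bar g(z)+\frac{\iota}{\mu}\big(\nabla f(z)-\bar g(z)\big),
\]
where the seed $\iota$ is a fresh Bernoulli variable with mean $\mu$. This sample is unbiased. Since $\E|\iota/\mu-1|^p\le\mu^{1-p}+1\le2\mu^{1-p}$, Lemma~\ref{lem.local} gives
\[
\E\|G-\nabla f(z)\|^p\le(2C_0\lambda)^p\mu^{1-p}=\sigma^p.
\]
With Lemma~\ref{lem.smooth}, this shows that every rotation of the problem lies in $\mathcal P$.

Let $l_t$ be the number of samples with $\iota=1$ among the first $t$ requests. If $\lev(z)\le l_{t-1}$, then $\lev(z^{[l_t]})=\lev(z)$, so $\bar g$ is the same at $z$ and at $z^{[l_t]}$. By this and Lemma~\ref{lem.local}, the hypothesis of Lemma~\ref{lem.rot} holds.

The method draws at most $\Lambda/(4\mu)$ samples, so Markov's inequality gives $l_Q<\Lambda$ with probability at least $3/4$. Thus $\lev(U^T\hat x)<\Lambda$ with probability at least $1/2$. On this event, Lemma~\ref{lem.nonstat} shows that $\hat x$ is not $(\eps,\delta)$-stationary. Since this holds on average over $U$, it holds for some fixed $U$.
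\end{proof}

\subsection{Jacobian Evaluations}

For the second bound we put a single chain in the constraint. We then force the multiplier to be of order $1/\delta$, so that the gradient of the chain must be reduced to order $\eps\delta$.

\begin{proof}[Proof of Theorem~\ref{th.lower}(b)]
Set $\lambda:=4\eps\delta$ and $T:=\lfloor\Delta/(32\lambda^2)\rfloor\ge\Delta/(1024\,\eps^2\delta^2)$. For $z=(w,a)\in\R^T\times\R$, let
\[
f(z):=\sin a,\qquad c(z):=2+\Phi(w)+2\delta\cos a,
\]
with exact samples. Then $|c-2|\le\Delta/4+2\delta\le3\Delta/8$. So $c\ge1$, and every rotation of the problem lies in $\mathcal P$.

We claim that no point with $|w_T|<\lambda$ is $(\eps,\delta)$-stationary. If $\|J^Tc\|\le\delta$, then $|\sin a|\le\frac12$, and so $|\cos a|>\frac34$. Suppose also that $\|\nabla f+y\nabla c\|\le\eps\le\frac14$. The last entry of this vector is $\cos a-2y\delta\sin a$, which forces $|y|\ge1/(2\delta)$. By \eqref{eq.chain}, another entry then has magnitude at least $|y|\lambda\ge2\eps$, a contradiction.

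Give $a$ level $0$ and $w_i$ level $i$. Let $l_t$ be the number of evaluations of $(c,J)$ among the first $t$ requests. By (H3), the hypothesis of Lemma~\ref{lem.rot} holds. Since $\gamma_*\le1/2048$, we have $l_Q<T$. So with probability at least $3/4$, the point $U^T\hat x$ has $|w_T|\le\lambda/2$. As before, this holds for some fixed $U$.
\end{proof}

Theorems~\ref{th.upper} and~\ref{th.lower} together prove \eqref{eq.main}. Taking $\delta=\eps$ shows that the exponent $\nu=1/(q+3)$ in Theorem~\ref{th.anytime} is the best possible for both measures jointly, and that the $O(\eps^{-5})$ sample bound implied by \cite{LCW} is sharp. Both hard problems have $m=1$ and $1\le c\le3$. The lower bounds therefore also apply, up to constants, to simple bilevel problems with lower-level objective $c$.

\section{Conclusion}\label{sec.conc}

We have shown that a stochastic SQP method can drive both the reduced gradient and the gradient of the squared constraint violation to zero with no constraint qualification, no hypothesis on a merit parameter, and heavy-tailed noise. We have also determined the number of stochastic gradients and Jacobian evaluations that this requires. Two limitations remain. Convergence of $\rho_k$ is proved along a set of iterations of density one, and not along the whole sequence. The lower bounds concern high-dimensional problems under Assumption~\ref{ass.g}, so they do not rule out smaller sample counts under mean-squared smoothness.

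\appendix
\section{A Counterexample for the Merit Parameter Method}\label{app}

The following example shows that the guarantees of \cite{BCOR} for diminishing step sizes cannot be made unconditional without changing the algorithm. In this appendix we use the notation and indexing of that paper.

\begin{proposition}
There is a problem with one linear constraint of full rank, satisfying Assumptions~\ref{ass.main} and~\ref{ass.g} with $p=2$, on which Algorithm~1 of \cite{BCOR} with $\beta_k=1/(k+4)$ gives $\lim_{k\to\infty}\|J_k^Tc_k\|>0$ almost surely.
\end{proposition}
\begin{proof}
On $\X=(-1,2)\times\R$, let $f=0$, let $c(x)$ be the first coordinate of $x$, and let $x_0=(1,0)$. Let $g_k=(A_k,S_k)$ be independent and identically distributed, where $S_k$ is a random sign and $A_k$ is symmetric with $\mathbb P(|A_k|>t)=t^{-3}$ for $t\ge1$. These estimates are unbiased and have finite variance. Take $H_k=I$ and $\eta=\frac12$, and set $L$, $\Gamma$, $\omega$, $\theta$, $\epsilon_v$, $\tau_{-1}$, $\chi_{-1}$, $\zeta_{-1}$, and $\xi_{-1}$ all equal to one.

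While $c_k\in(0,1]$, that algorithm computes $v_k=(-c_k,0)$ and $u_k=(0,-S_k)$. The parameters $\chi_k$ and $\zeta_k$ stay equal to one, and $\|u_k\|^2\ge\chi_k\|v_k\|^2$. Its step size rule for this case gives
\[
0<\alpha_k\le\beta_k\tau_k+\beta_k^2<\tfrac12.
\]
Thus $c_{k+1}=(1-\alpha_k)c_k$ stays in $(0,1]$.

The denominator of the trial merit parameter is $g_k^Td_k+\|u_k\|^2=-A_kc_k$, and its numerator is at most $c_k$. So $\tau_k\le1/|A_k|$ whenever $A_k<0$, and $\{\tau_k\}$ is nonincreasing. The probability that $A_j>-k^{1/4}$ for all $j<k$ is at most $\exp(-k^{1/4}/2)$, which is summable in $k$. By the Borel--Cantelli lemma, almost surely $\tau_k\le k^{-1/4}$ for all large $k$. Hence $\sum_k\alpha_k<\infty$, and $\|J_k^Tc_k\|=\prod_{j<k}(1-\alpha_j)$ has a positive limit.
\end{proof}

\end{document}
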